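# Zero products of Toeplitz operators on the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the finite zero-product problem for Toeplitz operators on polydiscs in the negative. On the Bergman space $A^2(\mathbb D^d)$, $d\ge2$, there are five nonzero Toeplitz operators with bounded symbols whose product is zero. On the Hardy space $H^2(\mathbb T^d)$, $d\ge3$, there are six such operators with continuous symbols. In particular, the Aleman–Vukotić theorem does not extend to several variables.

## 1. Introduction

Let $P$ be the orthogonal projection of $L^2$ onto the Bergman space $A^2(\Omega)$ of a bounded domain, or onto the Hardy space $H^2(\mathbb T^d)$. For a bounded function $f$, put $T_fu=P(fu)$. By the Stone–Weierstrass theorem, $T_f=0$ only if $f=0$ almost everywhere. The following question grew out of the work of Brown and Halmos [4]. See [14, Problem 1.1] for a recent statement.

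**Zero-product problem.** If $f_1,\dots,f_N$ are bounded and $T_{f_1}\cdots T_{f_N}=0$, must some $f_j$ vanish almost everywhere?

### Previous results

*Hardy spaces.* On $H^2(\mathbb T)$ the answer is yes. This was proved for two factors by Brown and Halmos [4], for five by Guo [12], for six by Gu [11], and for all $N$ by Aleman and Vukotić [2]. On $H^2(\mathbb T^d)$, Ding proved it for two arbitrary symbols [8] and for six pluriharmonic symbols [9].

*Bergman spaces.* The answer is yes in the following cases, among others:

- two harmonic symbols on the disc (Ahern and Čučković [1]);
- two pluriharmonic symbols on the polydisc (Choe, Lee, Nam and Zheng [6]);
- any number of harmonic symbols on the ball that are continuous up to the boundary (Wang and Zhao [15]);
- any number of finite sums of quasi-homogeneous symbols on a bounded Reinhardt domain (Čučković, Huo and Şahutoğlu [7]).

*Counterexamples.* On the Fock space there are counterexamples with three factors (Bauer and Le [3]) and, in dimension at least two, with two factors (Qin [14]). Çelik and Zeytuncu [5] gave one on an unbounded Reinhardt domain. The authors of [7] note that all known results for bounded domains are affirmative. To my knowledge, no counterexample on a bounded domain has been found since.

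### New results

**Theorem A.** *For every $d\ge2$ there are nonzero $f,g,h,\alpha\in L^\infty(\mathbb D^d)$ such that*
$$T_f\,T_\alpha\,T_h\,T_{\bar\alpha}\,T_{\bar g}=0\quad\text{on }A^2(\mathbb D^d).$$

**Theorem B.** *For every $d\ge3$ there are nonzero $f_1,\dots,f_6\in C(\mathbb T^d)$ such that*
$$T_{f_1}T_{f_2}T_{f_3}T_{f_4}T_{f_5}T_{f_6}=0\quad\text{on }H^2(\mathbb T^d).$$

Thus the hypotheses on the symbols in [7] and [9] cannot be dropped. The theorems do not decide the problem for the Bergman spaces of the disc and ball, for $H^2(\mathbb T^2)$, or for fewer factors.

### Method

Our constructions share some features with the method of Eschmeier and Langendörfer [10]. They decompose an operator into homogeneous components under the circle action, and use a Brown–Halmos identity to assemble these components into an analytic and a co-analytic part. We use similar decompositions in just one variable, treating the others as coefficients.

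For Theorem A we build a symbol out of homogeneous components so that its Toeplitz operator annihilates a prescribed sequence of vectors. For Theorem B we arrange that the product of the four middle factors satisfies the Brown–Halmos identity in one variable. The first factor then annihilates its analytic part, and the last factor annihilates its co-analytic part. The iteration in §3.4 is modelled on Nash's method of rapidly oscillating corrections [13].

Adding a variable on which $f$ does not depend replaces $T_f$ by $T_f\otimes I$. It therefore suffices to prove Theorem A for $d=2$ and Theorem B for $d=3$. The two proofs are independent, and each has its own notation. The letters $c,C$ denote positive constants that may change from line to line.

## 2. The Bergman space of the bidisc

Let $dA$ be normalized area measure and $A^2=A^2(\mathbb D)$, with orthonormal basis $e_j(z)=\sqrt{j+1}\,z^j$. We write $A^2(\mathbb D^2)=A^2\otimes A^2$, with variables $(x,z)$. The rank-one operator $\langle\,\cdot\,,v\rangle u$ is denoted by $uv^*$.

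We will construct $h$ so that
$$T_h=\sum_n\mu_n\,(E_nE_n^*-\varepsilon_n^2\,v_nv_n^*),$$
with $\varepsilon_n\to0$ rapidly. We will then make $T_fT_\alpha$ annihilate every $E_n+\varepsilon_nv_n$, and $T_gT_\alpha$ annihilate every $E_n+\bar\varepsilon_nv_n$. Each summand then disappears from the product.

### 2.1. Homogeneous symbols

For $\omega\in L^\infty(0,1)$ put $\hat\omega(s)=\int_0^1\omega(r)r^{s-1}dr$. For an integer $\sigma\ge0$, we call $w(z)=\omega(|z|)(\bar z/|z|)^\sigma$ *homogeneous of degree $-\sigma$*. Integration in polar coordinates gives
$$T_we_l=\begin{cases}2\sqrt{(l+1)(l-\sigma+1)}\;\hat\omega(2l-\sigma+2)\,e_{l-\sigma},& l\ge\sigma,\\ 0,& l<\sigma.\end{cases}\tag{1}$$

**Lemma 1.** *If $B$ is holomorphic and $|B|\le1$ on $\operatorname{Re}s>0$, then $B(s)/(s+1)^2=\hat\omega(s)$ for some $\omega$ with $\|\omega\|_\infty\le1$.*

*Proof.* By the Paley–Wiener theorem, $B(s)/(s+1)^2$ is the Laplace transform of some $u\in L^2(0,\infty)$. Its boundary function has $L^1$ norm at most $\pi$, so $|u|\le1/2$ by Fourier inversion. Take $\omega(r)=u(-\log r)$. ∎

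Define
$$N_1=2,\qquad N_{p+1}=\lceil e^{1/\sqrt p}N_p\rceil,\qquad L_p=N_p-1.$$
For $q>p$ we have $\log(N_q/N_p)\ge2(\sqrt q-\sqrt p)$. In particular $\sum1/N_p<\infty$. Since also $N_{p+1}\le e^{1/\sqrt p}N_p(1+1/N_p)$, we obtain
$$L_p\asymp e^{2\sqrt p},\qquad \frac{|N_p-N_q|}{N_p+N_q}\ge\tanh|\sqrt p-\sqrt q|.\tag{2}$$

**Lemma 2.**

(a) *There is a nonzero bounded radial function $w_0$ with $T_{w_0}e_{L_q}=0$ for all $q$.*

(b) *For $p\ge1$ and $0\le j<L_p$ there is a function $w_{p,j}$, homogeneous of degree $-(L_p-j)$, such that*
$$T_{w_{p,j}}e_{L_q}=\delta_{pq}e_j\quad\text{for all }q,\qquad \|w_{p,j}\|_\infty\le e^{C\sqrt p}.$$

*Proof.* For (a), apply Lemma 1 to the Blaschke product of the right half-plane with zeros $2N_q$, and use (1).

For (b), put $\sigma=L_p-j$. For every $q$ with $L_q\ge\sigma$, let $s_q=2N_q-\sigma$, so that $s_q\ge N_q$. Let $B$ be the Blaschke product whose zeros are these $s_q$ with $q\ne p$. By (2),
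$$\frac{|s_p-s_q|}{s_p+s_q}\ge\tanh|\sqrt p-\sqrt q|.$$
The function $\ell=-\log\tanh$ is positive and decreasing on $(0,\infty)$, integrable near zero, and exponentially small at infinity. Hence
$$-\log|B(s_p)|\le\sum_{q\ne p}\ell(|\sqrt q-\sqrt p|)\le\int_0^\infty\ell(|\sqrt y-\sqrt p|)\,dy\le C\sqrt p.$$
By (2), the function $\omega$ from Lemma 1 satisfies $|\hat\omega(s_p)|\ge e^{-C\sqrt p}$. By (1), a suitable multiple of $\omega(|z|)(\bar z/|z|)^\sigma$ has the required properties. ∎

### 2.2. Interpolation in the first variable

For $n\ge1$ put
$$a_n=\Big(1-\frac1{2n^4}\Big)e^{i/n},\qquad \varphi_n(x)=\frac{x-a_n}{1-\bar a_nx},\qquad k_n(x)=\varphi_n'(x)=\frac{1-|a_n|^2}{(1-\bar a_nx)^2}.$$
Thus $k_n$ is the normalized reproducing kernel at $a_n$. For $m\neq n$,
$$|a_m-a_n|\ge\frac c{mn},\qquad 1-|\varphi_m(a_n)|^2=\frac{(1-|a_m|^2)(1-|a_n|^2)}{|1-\bar a_ma_n|^2}\le\frac C{m^2n^2}.\tag{3}$$
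We group the indices by setting
$$p(n)=\lceil n^{3/4}\rceil,\qquad I_p=\{n:p(n)=p\}.$$
Then $1\le\#I_p\le Cp^{1/3}$, and $n\asymp p^{4/3}$ for $n\in I_p$.

Let $\partial=\partial/\partial x$ be the complex derivative. For $p\ge0$ and $F\in C^\infty(\mathbb D)$ define
$$R_p=\frac12+\frac1{2(p+1)},\qquad |F|_p=\sum_{l\ge0}\frac{R_p^{\,l}}{(l!)^2}\sup_{|x|\le1/2}|\partial^lF(x)|.$$
These quantities decrease as $p$ increases. Let $\mathcal G_p$ be the space of smooth functions supported in $\{|x|\le1/2\}$ with $|F|_p<\infty$. Fix a nonzero $\phi\in\mathcal G_0$, for example a bump function of Gevrey order $3/2$.

Leibniz's rule and Cauchy's estimates give
$$|FG|_p\le|F|_p|G|_p,\qquad |u|_p\le C\|u\|_{A^2}\quad(u\in A^2).\tag{4}$$
For $p,J\ge1$ we also have
$$|\partial^JF|_p\le(2pJ)^{CJ}|F|_{p-1}.\tag{5}$$
To see this, put $\theta=(R_p/R_{p-1})^{1/2}$, so that $1-\theta\ge cp^{-2}$. Comparing the two series term by term shows that (5) holds with the constant
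$$R_{p-1}^{-J}\sup_l\Big(\theta^l\frac{(l+J)!}{l!}\Big)^2\le2^J(J!)^2(1-\theta)^{-2J-2}.$$

**Lemma 3.** *Given $G_n\in\mathcal G_{p-1}$ for $n\in I_p$, there is $F\in\mathcal G_p$ such that*
$$T_Fk_n=PG_n\quad(n\in I_p),\qquad |F|_p\le e^{C\sqrt p}\max_{n\in I_p}|G_n|_{p-1}.$$

*Proof.* Put $J=\#I_p$, $b_n=1/\bar a_n$ and $\Pi(x)=\prod_{m\in I_p}(1-\bar a_mx)^2$. For $m\in I_p$, the function $\Pi k_m$ is a polynomial of degree less than $2J$. It vanishes at $b_n$ for all $n\in I_p\setminus\{m\}$. By (3), the numbers $\kappa_n=(\Pi k_n)(b_n)$ satisfy $|\kappa_n|\ge(2p)^{-CJ}$. Taylor's formula gives the identity
$$\frac1{\kappa_n}\sum_{l=0}^{2J}\frac{(b_n-x)^l}{l!}\,\partial^l(\Pi k_m)(x)=\delta_{mn}\qquad(m,n\in I_p).$$
Define
$$F=\sum_{n\in I_p}\frac{\Pi}{\kappa_n}\sum_{l=0}^{2J}\frac{(-\partial)^l}{l!}\big[(b_n-x)^lG_n\big].$$
For $v\in A^2$ we have $\partial\bar v=0$. Integration by parts therefore gives
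$$\int Fk_m\bar v\,dA=\int G_m\bar v\,dA,$$
which says that $T_Fk_m=PG_m$. By (4), (5) and $|b_n|\le2$, we have $|F|_p\le(2p)^{CJ}\max_n|G_n|_{p-1}$. The stated bound follows because $J\le Cp^{1/3}$. ∎

### 2.3. Prescribing vectors in the kernel

**Proposition 4.** *For $n\ge1$ let $r_n\in A^2(\mathbb D^2)$ be a polynomial in $z$, with coefficients in $A^2$, of degree less than $L_{p(n)}/2$. Suppose that $\|r_n\|\le Ce^{-cn^{2/5}}$. Then there is a nonzero $f\in L^\infty(\mathbb D^2)$ such that $T_f$ annihilates all the vectors*
$$u_n=k_n\otimes e_{L_{p(n)}}+r_n.$$

*Proof.* We choose $F_{p,j}\in\mathcal G_p$ inductively and set
$$f_0=\phi(x)w_0(z),\qquad f_p=f_{p-1}+\sum_{0\le j<L_p/2}F_{p,j}(x)\,w_{p,j}(z).$$
The inductive claim is that $T_{f_p}u_n=0$ whenever $p(n)\le p$. We keep track of
$$\Sigma_p=|\phi|_0\|w_0\|_\infty+\sum_{q\le p}\sum_j|F_{q,j}|_q\|w_{q,j}\|_\infty.$$

Suppose $f_{p-1}$ has been constructed. For $n\in I_p$ put
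$$G_{n,j}(x)=\int_{\mathbb D}f_{p-1}(x,z)\,r_n(x,z)\,\overline{e_j(z)}\,dA(z).$$
For bounded $w$, the function $x\mapsto\int w(z)r_n(x,z)\overline{e_j(z)}\,dA(z)$ has $A^2$ norm at most $\|w\|_\infty\|r_n\|$. So (4) gives
$$G_{n,j}\in\mathcal G_{p-1},\qquad |G_{n,j}|_{p-1}\le C\,\Sigma_{p-1}\|r_n\|.$$
The operators $T_{w_0}$ and $T_{w_{q,j}}$ with $q<p$ annihilate $e_{L_p}$ and do not raise degrees. Consequently
$$T_{f_{p-1}}u_n=T_{f_{p-1}}r_n=\sum_{j<L_p/2}PG_{n,j}\otimes e_j\qquad(n\in I_p).\tag{6}$$
Use Lemma 3 to choose $F_{p,j}$ with $T_{F_{p,j}}k_n=-PG_{n,j}$ for all $n\in I_p$.

For $j<L_p/2$, the operator $T_{w_{p,j}}$ lowers degrees by more than $L_p/2$. Hence $T_{f_p-f_{p-1}}r_n=0$ whenever $p(n)\le p$. By Lemma 2(b), the vector $T_{f_p-f_{p-1}}u_n$ is therefore zero if $p(n)<p$, and is the negative of (6) if $p(n)=p$. This completes the induction.

By (2) and Lemmas 2 and 3,
$$\Sigma_p\le\Big(1+e^{C\sqrt p}\max_{n\in I_p}\|r_n\|\Big)\Sigma_{p-1}\le\big(1+e^{C\sqrt p-cp^{8/15}}\big)\Sigma_{p-1}.$$
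Since $8/15>1/2$, the sequence $\Sigma_p$ is bounded. Thus $f_p$ converges in $L^\infty$ to a function $f$, and $T_fu_n=0$ for all $n$. The average of $f$ over rotations in $z$ is $\phi(x)w_0(z)$, so $f\ne0$. ∎

### 2.4. The symbol $h$

For $m\ge1$, apply Lemma 1 to
$$B(s)=\prod_{l=1}^{m^2}\frac{2l+2-s}{2l+2+s}$$
to obtain $\omega_m$. Let $\chi_m(z)=\omega_m(2|z|)$ for $|z|<1/2$, and $\chi_m(z)=0$ otherwise. By (1),
$$T_{\chi_m}e_i=\lambda_{m,i}e_i,\qquad \lambda_{m,i}=2(i+1)4^{-i-1}\hat\omega_m(2i+2).$$
In particular,
$$\lambda_{m,0}=\frac1{9(m^2+1)(m^2+2)},\qquad \lambda_{m,i}=0\ \ (1\le i\le m^2),\qquad |\lambda_{m,i}|\le4^{-i}.\tag{7}$$
The map $u\mapsto(u\circ\varphi_m)k_m$ is unitary on $A^2$. So the functions $e_{m,i}=(e_i\circ\varphi_m)k_m$, $i\ge0$, form an orthonormal basis, and $T_{\chi_m\circ\varphi_m}e_{m,i}=\lambda_{m,i}e_{m,i}$.

Define the bounded function
$$h(x,z)=\sum_{m\ge1}m^{-2}\chi_m(\varphi_m(x))\,\chi_m(z).$$
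By (3), for large $m$ the disc $\{|\varphi_m|<1/2\}$ is disjoint from all the discs $\{|\varphi_n|<1/2\}$ with $n\neq m$. Hence $h\ne0$.

Put $E_m=k_m\otimes1$ and $\mu_m=m^{-2}\lambda_{m,0}^2$, so that $\mu_m\asymp m^{-10}$. By (7),
$$T_h=\sum_m\mu_mE_mE_m^*+\sum_{\substack{m,i,j\\ i+j>m^2}}m^{-2}\lambda_{m,i}\lambda_{m,j}\,(e_{m,i}\otimes e_j)(e_{m,i}\otimes e_j)^*.\tag{8}$$
Both series converge absolutely in operator norm.

The number of triples in the second sum with $i+j\le X$ is
$$\sum_{s\le X}(s+1)\,\#\{m\ge1:m^2<s\}\asymp X^{5/2}\qquad(X\ge2).$$
List these triples in order of nondecreasing $i+j$. Then
$$i+j\asymp l^{2/5}\quad\text{for the $l$-th triple}.\tag{9}$$

### 2.5. The symbol $\alpha$

Let $B_n$ be the Blaschke product on $\mathbb D$ with zeros $a_m$, $m\ne n$, and put $\psi_n=(B_n/B_n(a_n))^n$. By (3), $|B_n(a_n)|^2\ge1-Cn^{-2}$, so $\sup_n\|\psi_n\|_\infty<\infty$. Define the bounded function
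$$\alpha(x,z)=\sum_{n\ge1}n^{-2}\,\overline{\psi_n(x)}\,z^{L_{p(n)}}.$$
Since $T_{\bar\psi_m}k_n=\overline{\psi_m(a_n)}k_n=\delta_{mn}k_n$, we have
$$T_\alpha E_n=\beta_n\,k_n\otimes e_{L_{p(n)}},\qquad \beta_n=n^{-2}N_{p(n)}^{-1/2}\ge e^{-Cn^{3/8}}.\tag{10}$$
In particular $\alpha\ne0$.

Now let $(m,i,j)$ be a triple in (8), and put $X=i+j$. If $n>X$, then $n\ne m$ and $n>i$. Thus $\psi_nA^2\subset\varphi_m^nA^2$, and the latter space is orthogonal to $e_{m,i}$. It follows that $T_{\bar\psi_n}e_{m,i}=0$. Therefore
$$T_\alpha(e_{m,i}\otimes e_j)\text{ is a polynomial in $z$ of degree at most }X+L_X.\tag{11}$$

### 2.6. Proof of Theorem A

Let $n_0$ be a large integer, to be fixed shortly. If $(m,i,j)$ is the $l$-th triple and $n=n_0+l$, put
$$v_n=e_{m,i}\otimes e_j,\qquad \nu_n=m^{-2}\lambda_{m,i}\lambda_{m,j}.$$
For $n\le n_0$ put $v_n=0$ and $\nu_n=0$.

By (2), (9) and (11), the degree of $T_\alpha v_n$ in $z$ is at most $e^{Cn^{1/5}}$, with $C$ independent of $n_0$. On the other hand, $L_{p(n)}\ge ce^{2n^{3/8}}$. We can therefore fix $n_0$ so that this degree is less than $L_{p(n)}/2$ for all $n>n_0$.

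Choose $\varepsilon_n\in\mathbb C$ with $\varepsilon_n^2=-\nu_n/\mu_n$. Then (8) becomes
$$T_h=\sum_n\mu_n\,(E_nE_n^*-\varepsilon_n^2v_nv_n^*).\tag{12}$$
By (7) and (9), $|\nu_n|\le Ce^{-cn^{2/5}}$. Since $3/8<2/5$, it follows from (10) that $|\varepsilon_n|/\beta_n\le Ce^{-cn^{2/5}}$.

Apply Proposition 4 first with $r_n=\varepsilon_n\beta_n^{-1}T_\alpha v_n$, and then with $r_n=\bar\varepsilon_n\beta_n^{-1}T_\alpha v_n$. We obtain nonzero bounded functions $f,g$ such that $A_1=T_fT_\alpha$ and $A_2=T_gT_\alpha$ satisfy
$$A_1E_n=-\varepsilon_nA_1v_n,\qquad A_2E_n=-\bar\varepsilon_nA_2v_n.$$
Thus $(A_1E_n)(A_2E_n)^*=\varepsilon_n^2(A_1v_n)(A_2v_n)^*$ for every $n$. By (12),
$$T_fT_\alpha T_hT_{\bar\alpha}T_{\bar g}=A_1T_hA_2^*=0.\qquad∎$$

## 3. The Hardy space of the tridisc

We use variables $(t,w)\in\mathbb T\times\mathbb T^2$ and identify $H^2(\mathbb T^3)$ with $H^2(\mathbb T;\mathcal H)$, where $\mathcal H=H^2(\mathbb T^2)$. For a norm-continuous function $\Phi:\mathbb T\to B(\mathcal H)$, let $\mathbf T_\Phi$ be the corresponding block Toeplitz operator. For $f\in C(\mathbb T^3)$ we have $T_f=\mathbf T_\Phi$ with $\Phi(t)=T_{f(t,\cdot)}$. We use the standard rule
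$$\mathbf T_\Phi\mathbf T_\Psi=\mathbf T_{\Phi\Psi}\quad\text{if $\Phi$ is co-analytic or $\Psi$ is analytic in $t$.}\tag{13}$$

Let $\mathcal S_k$ be the Fréchet algebra of power series in $k$ variables with rapidly decreasing coefficients. These are the holomorphic functions on $\mathbb D^k$ that are smooth up to the boundary. Polynomials are dense in $\mathcal S_k$, and an element without zeros on $\overline{\mathbb D}{}^k$ is invertible.

For $K(w,w')=\sum_{a,b\in\mathbb N_0^2}K_{ab}w^aw'^b\in\mathcal S_4$, define an operator on $\mathcal H$ by
$$\operatorname{Op}(K)w^b=\sum_aK_{ab}w^a.$$
For polynomials $\alpha,\beta$, comparison of matrices gives
$$T_{\alpha(w)}\operatorname{Op}(K)\,T_{\beta(\bar w)}=\operatorname{Op}\big(\alpha(w)K(w,w')\beta(w')\big).\tag{14}$$

### 3.1. The two middle factors

**Lemma 5.** *There are nonzero $f_3,f_4\in C^\infty(\mathbb T^2)$ such that $T_{f_3}T_{f_4}=\operatorname{Op}(Z)$ on $\mathcal H$, with $Z$ invertible in $\mathcal S_4$.*

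*Proof.* By taking tensor products, it suffices to prove the analogous statement on $H^2(\mathbb T)$. In this proof $w,w'$ are scalar variables.

Fix $\rho\in C^\infty(\mathbb R)$, positive on $(-1,1)$ and zero elsewhere. Parametrize $\mathbb T$ by $s=(1+ix)/(1-ix)$, so that Haar measure is $dm=dx/(\pi(1+x^2))$. For $0<\delta<1$ put
$$\phi(s)=\pi\delta^{-1}\rho(x/\delta),\qquad \psi(s)=\phi(-\bar s).$$
The supports of $\phi$ and $\psi$ are disjoint. The matrix of $T_\phi T_\psi$ therefore has generating function
$$Z_0(w,w')=\iint\frac{\phi(s)\psi(s')\,dm(s)\,dm(s')}{(1-w\bar s)(1-s\bar s')(1-w's')}.$$
Its Taylor coefficients are Fourier coefficients of a smooth function on $\mathbb T^2$, so $Z_0\in\mathcal S_2$.

Let $w,w'\in\mathbb D$. Substituting $-\bar s'=(1+iy)/(1-iy)$ gives
$$Z_0(w,-w')=\frac1{2\delta^2}\iint\frac{\rho(x/\delta)\rho(y/\delta)\,dx\,dy}{(1-xy)\,[1-w+ix(1+w)]\,[1-w'+iy(1+w')]}.$$
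Put $\eta=i(1-w)/(\delta(1+w))$, and define $\eta'$ from $w'$ in the same way. Both lie in the upper half-plane. Expanding $1/(1-xy)$ gives
$$Z_0(w,-w')=-\frac{\sum_{k\ge0}\delta^{2k}g_k(\eta)g_k(\eta')}{2\delta^2(1+w)(1+w')},\qquad g_k(\eta)=\int\frac{\xi^k\rho(\xi)}{\xi-\eta}\,d\xi.\tag{15}$$

The function $\xi^k\rho(\xi)$ is supported in $[-1,1]$ and has Lipschitz constant $O(k+1)$. Hence $|g_k(\eta)|\le C(k+1)/(1+|\eta|)$.

The function $g_0$ extends continuously to the closed upper half-plane. It has positive imaginary part in the open half-plane and on $(-1,1)$. At the remaining real points its integrand has constant sign, so it does not vanish there either. Also $\eta g_0(\eta)\to-\int\rho$ as $\eta\to\infty$. Hence $|g_0(\eta)|\ge c/(1+|\eta|)$.

For small $\delta$, the sum in (15) thus has modulus at least $\frac12|g_0(\eta)g_0(\eta')|$. Since
$$\delta|1+w|(1+|\eta|)=\delta|1+w|+|1-w|\le4,$$
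the function $Z_0$ is bounded away from zero. ∎

From now on we regard $f_3,f_4$ as functions on $\mathbb T^3$ that do not depend on $t$.

### 3.2. A family of formal curves

Put
$$\gamma_\zeta(q)=\sum_{j\ge1}j!\,\zeta^{j^2}q^j.$$
As a series in $q$, this is entire when $|\zeta|<1$ and has radius of convergence zero when $|\zeta|=1$. Define polynomials $v_k(\zeta;w)$ in $\zeta,w_1,w_2$ by the formal expansion
$$\frac1{(1-qw_1)(1-\gamma_\zeta(q)w_2)}=\sum_{k\ge0}v_k(\zeta;w)\,q^k.\tag{16}$$
For $|\zeta|<1$ let $\Gamma_\zeta(w)=w_2-\gamma_\zeta(w_1)$.

**Lemma 6.**

(a) *If $|\zeta|<1$, then $T_{\Gamma_\zeta(\bar w)}v_k(\zeta;\cdot)=0$ for all $k$.*

(b) *If $|\zeta|=1$, then the polynomials $v_k(\zeta;\cdot)$ span a dense subspace of $\mathcal S_2$.*

*Proof.* (a) The backward shifts $T_{\bar w_1}$ and $T_{\bar w_2}$ multiply (16) by $q$ and by $\gamma_\zeta(q)$, respectively. Comparing coefficients gives $T_{\bar w_2}v_k=\gamma_\zeta(T_{\bar w_1})v_k$.

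(b) Let $\Lambda$ be a continuous linear functional on $\mathcal S_2$ that annihilates every $v_k(\zeta;\cdot)$. The numbers $\Lambda(w^a)$ grow at most polynomially, so
$$F(q_1,q_2)=\sum_a\Lambda(w^a)\,q_1^{a_1}q_2^{a_2}$$
is a convergent power series. By (16), $F(q,\gamma_\zeta(q))=0$ as a formal series.

Suppose that $F\ne0$. Divide $F$ by the largest possible power of $q_1$ and apply the Weierstrass preparation theorem. This shows that $\gamma_\zeta$ is a root of a monic polynomial whose coefficients are convergent power series in $q$. By the Newton–Puiseux theorem, such a polynomial splits into linear factors over the convergent power series in $q^{1/r}$, for some $r$. Thus $\gamma_\zeta$ converges near zero, which is false.

Hence $\Lambda=0$, and the Hahn–Banach theorem gives (b). ∎

Let $\mathcal M$ be the linear span of the polynomials
$$\zeta^m\,v_k(\zeta;w)\,v_l(\zeta;w'),\qquad m,k,l\ge0.$$
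We regard $Q\in\mathcal M$ as a polynomial in $\zeta$ with values in $\mathcal S_4$. The matrix of $T_{\Gamma_\zeta(w)}$ is the transpose of that of $T_{\Gamma_\zeta(\bar w)}$. So Lemma 6(a) gives
$$T_{\Gamma_\zeta(\bar w)}\operatorname{Op}(Q(\zeta))=0=\operatorname{Op}(Q(\zeta))\,T_{\Gamma_\zeta(w)}\qquad(Q\in\mathcal M,\ |\zeta|<1).\tag{17}$$

### 3.3. The two outer factors

Fix a Möbius map $\mu$ of $\mathbb D$ onto the lower half-plane. Let $E=\mu^{-1}([-1,1])$, a closed arc of $\mathbb T$. The equation
$$\zeta(t)+\zeta(t)^{-1}=2\mu(t)$$
defines a conformal map $\zeta(\cdot)$ of $\widehat{\mathbb C}\setminus E$ onto $\mathbb D$. Let $\zeta_+$ and $\zeta_-$ be its boundary values on $\mathbb T$ from the inside and from the outside. Both are continuous, $\zeta_+$ is analytic, and $\zeta_-$ is co-analytic. They agree off $E$, while
$$\zeta_\pm(t)=e^{\pm i\theta(t)},\qquad\theta(t)=\arccos\mu(t)\in[0,\pi]\qquad(t\in E).$$

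Choose a nonzero smooth function $\chi$ with compact support in $\mathbb T\setminus E$, and put
$$f_1(t,w)=\chi(t)\,\Gamma_{\zeta(t)}(\bar w),\qquad f_6(t,w)=\chi(t)\,\Gamma_{\zeta(t)}(w).$$
Extended by zero for $t\in E$, these are nonzero continuous functions on $\mathbb T^3$.

Let $\mathcal E$ be the space of continuous functions $V:[0,\pi]\to\mathcal S_4$ with $V(0)=V(\pi)=0$. We use the norms
$$\|K\|_*=\sup_{a,b}\,(1+|a|+|b|)^{10}|K_{ab}|,\qquad \|V\|_*=\sup_\theta\|V(\theta)\|_*.$$
Let $\mathcal W\subset\mathcal E$ be the subspace of functions
$$W(\theta)=Z^{-1}\big(Q(e^{i\theta})-Q(e^{-i\theta})\big),\qquad Q\in\mathcal M.\tag{18}$$
Distances to $\mathcal W$ are measured in $\|\cdot\|_*$.

For $V\in\mathcal E$, define $\Psi_V(t)=\operatorname{Op}(Z\,V(\theta(t)))$ for $t\in E$, and $\Psi_V(t)=0$ for $t\notin E$.

**Lemma 7.** *For all $V\in\mathcal E$,*
$$\|T_{f_1}\mathbf T_{\Psi_V}T_{f_6}\|\le C\operatorname{dist}(V,\mathcal W).$$

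*Proof.* Let $W$ be as in (18). Then $\Psi_W=\Psi_+-\Psi_-$ on all of $\mathbb T$, where $\Psi_\pm(t)=\operatorname{Op}(Q(\zeta_\pm(t)))$. The function $\Psi_+$ is analytic and $\Psi_-$ is co-analytic. On the support of $\chi$ we have $\zeta_\pm(t)=\zeta(t)\in\mathbb D$. So (13) and (17) give
$$T_{f_1}\mathbf T_{\Psi_+}=0,\qquad \mathbf T_{\Psi_-}T_{f_6}=0.$$
Hence $T_{f_1}\mathbf T_{\Psi_W}T_{f_6}=0$. The lemma follows, because
$$\|\operatorname{Op}(ZK)\|\le\sum_{a,b}|(ZK)_{ab}|\le C\|K\|_*.\qquad∎$$

The next lemma shows that every rapidly oscillating function is close to $\mathcal W$.

**Lemma 8.** *For every $V\in\mathcal E$, we have $\operatorname{dist}(e^{iM\theta}V,\mathcal W)\to0$ as $|M|\to\infty$ through the integers.*

*Proof.* Let $U:\mathbb T\to\mathcal S_4$ be continuous, and let $\varepsilon>0$. We first find a finite sum
$$Q(\zeta)=\sum_{k,l}c_{kl}(\zeta)\,v_k(\zeta;w)\,v_l(\zeta;w'),$$
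with Laurent polynomials $c_{kl}$, such that
$$\|Z^{-1}Q(\zeta)-U(\zeta)\|_*<\varepsilon\qquad(|\zeta|=1).\tag{19}$$

For each fixed $\zeta\in\mathbb T$, the functions $Z^{-1}v_k(\zeta;w)v_l(\zeta;w')$ span a dense subspace of $\mathcal S_4$, by Lemmas 5 and 6(b). So the inequality in (19) can be achieved at that point with constant coefficients. By continuity it then holds on a neighbourhood of the point. A finite partition of unity gives (19) with continuous coefficients $c_{kl}$. Uniform approximation replaces these by Laurent polynomials.

For large $|M|$, the polynomial $\zeta^{|M|}Q$ belongs to $\mathcal M$. By (19), the corresponding element of $\mathcal W$ is within $2\varepsilon$ of
$$e^{i|M|\theta}U(e^{i\theta})-e^{-i|M|\theta}U(e^{-i\theta}).\tag{20}$$
For $M>0$, take $U(e^{i\theta})=V(\theta)$ and $U(e^{-i\theta})=0$, where $0\le\theta\le\pi$. For $M<0$, take $U(e^{i\theta})=0$ and $U(e^{-i\theta})=-V(\theta)$. Both choices are continuous because $V$ vanishes at the endpoints. In both cases (20) equals $e^{iM\theta}V(\theta)$. ∎

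### 3.4. The remaining two factors

Call a pair $(\alpha,\beta)$ *admissible* if

- $\alpha(\zeta;w)$ is a polynomial in $\zeta$ and $w$;
- $\beta(\theta;w')$ is a polynomial in $w'$ whose coefficients are continuous functions on $[0,\pi]$ vanishing at both endpoints.

To such a pair we associate the element of $\mathcal E$ given by
$$V_{\alpha,\beta}(\theta)=\alpha(e^{-i\theta};w)\,\beta(\theta;w').$$
Supremum norms of $\alpha$ and $\beta$ are taken over $\theta\in[0,\pi]$, with all complex variables in $\overline{\mathbb D}$. Put
$$\kappa=\sum_{a,b\in\mathbb N_0^2}(1+|a|+|b|)^{-5}<\infty.$$

**Lemma 9.** *Let $(\alpha,\beta)$ be admissible with $\operatorname{dist}(V_{\alpha,\beta},\mathcal W)<\varepsilon$. For every $\varepsilon'>0$ there is an admissible pair $(\tilde\alpha,\tilde\beta)$ such that*
$$\operatorname{dist}(V_{\tilde\alpha,\tilde\beta},\mathcal W)<\varepsilon',\qquad \|\tilde\alpha-\alpha\|_\infty\le\kappa\sqrt\varepsilon,\qquad \|\tilde\beta-\beta\|_\infty\le\kappa\sqrt\varepsilon.$$

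*Proof.* Write $V_{\alpha,\beta}=W+R$ with $W\in\mathcal W$ and $\|R\|_*<\varepsilon$. The Taylor coefficients of $R(\theta)$ decrease rapidly, uniformly in $\theta$. So there is a truncation of its Taylor series,
$$R'(\theta)=\sum_{\nu=1}^Nr_\nu(\theta)\,w^{a_\nu}w'^{\,b_\nu},$$
with $\|R-R'\|_*<\varepsilon'/2$. Here the pairs $(a_\nu,b_\nu)$ are distinct and no $r_\nu$ is identically zero. Put $c_\nu=\|r_\nu\|_\infty^{1/2}$. The definition of $\|\cdot\|_*$ gives $\sum c_\nu\le\kappa\sqrt\varepsilon$.

For a positive integer $M$, set
$$\tilde\alpha=\alpha+\sum_{\nu=1}^Nc_\nu\,\zeta^{\nu M}w^{a_\nu},\qquad \tilde\beta=\beta-\sum_{\nu=1}^Nc_\nu^{-1}r_\nu(\theta)\,e^{i\nu M\theta}w'^{\,b_\nu}.$$
This pair is admissible and satisfies both supremum bounds. Put $\zeta=e^{-i\theta}$ and multiply out. The diagonal terms in the product of the two new sums add up to $-R'$, and every other new term oscillates. Explicitly,
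$$V_{\tilde\alpha,\tilde\beta}=W+(R-R')+\sum_{0<|l|\le N}e^{ilM\theta}U_l,$$
where the $U_l\in\mathcal E$ do not depend on $M$. By Lemma 8, the last sum is within $\varepsilon'/2$ of $\mathcal W$ when $M$ is large. ∎

### 3.5. Proof of Theorem B

Put $\varepsilon_n=(2^{-n-2}/\kappa)^2$ for $n\ge0$. Start with $\alpha_0=1$ and $\beta_0=e^{iM\theta}\sin\theta$. By Lemma 8 we may choose $M$ so that $\operatorname{dist}(V_{\alpha_0,\beta_0},\mathcal W)<\varepsilon_0$. Lemma 9 then gives admissible pairs $(\alpha_n,\beta_n)$ with
$$\operatorname{dist}(V_{\alpha_n,\beta_n},\mathcal W)<\varepsilon_n,\qquad \|\alpha_{n+1}-\alpha_n\|_\infty\le2^{-n-2},\qquad \|\beta_{n+1}-\beta_n\|_\infty\le2^{-n-2}.$$

Define continuous functions on $\mathbb T^3$ by
$$f_2^{(n)}(t,w)=\alpha_n(\zeta_-(t);w),\qquad f_5^{(n)}(t,w)=\begin{cases}\beta_n(\theta(t);\bar w),&t\in E,\\0,&t\notin E.\end{cases}$$
They converge uniformly to continuous functions $f_2$ and $f_5$. The initial functions have supremum norm $1$, and each changes by at most $1/2$ in total. So $f_2\ne0$ and $f_5\ne0$.

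The function $f_2^{(n)}$ is co-analytic in $t$, and $f_3,f_4$ do not depend on $t$. By (13), (14) and Lemma 5,
$$T_{f_2^{(n)}}T_{f_3}T_{f_4}T_{f_5^{(n)}}=\mathbf T_{\Psi_V},\qquad V=V_{\alpha_n,\beta_n}.$$
Lemma 7 now gives
$$\big\|T_{f_1}T_{f_2^{(n)}}T_{f_3}T_{f_4}T_{f_5^{(n)}}T_{f_6}\big\|\le C\varepsilon_n.$$
Letting $n\to\infty$, we obtain $T_{f_1}T_{f_2}T_{f_3}T_{f_4}T_{f_5}T_{f_6}=0$. ∎
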